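# Maximal efficiency of a peristaltic pump for fermionic quantum fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** A peristaltic quantum pump moves fermions between two reservoirs by means of a finite, harmonically modulated microlattice. Its efficiency, the number of particles transferred per cycle, was computed by Romeo and Citro to second order in the modulation. We treat the same Hamiltonian to all orders and determine how large the efficiency can be. With $M$ modulated sites it never exceeds $M$, whatever the frequency, amplitude, temperature and static potential. In the adiabatic limit it never exceeds $M-1$. Both ceilings are sharp, and at zero temperature both are approached with arbitrarily weak modulation. At temperature $T$, for amplitudes up to a value $U$ that fits within the band, the maximal efficiency lies between $M\tanh(U/2k_BT)$ and $M\min(1,U/2k_BT)$. At zero temperature, a pump that approaches the ceiling $M$ is necessarily noiseless.

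## I. Introduction

Control of matter one particle at a time is a long-standing goal of low-temperature physics. Thouless showed that a slow cyclic deformation of an insulator transports an integer number of particles [1], and the scattering theory of Refs. [2,3] extended pumping to finite devices connected to reservoirs. Ultracold gases now realize topological pumps [4], and optical microlattices can be written site by site into a channel between two fermionic clouds [5].

In this setting Romeo and Citro proposed the *peristaltic quantum pump*, driven by a sliding microlattice of finite size [6]. They obtained its efficiency to second order in the modulation and studied it numerically for one family of profiles. A quadratic law has no maximum, so it cannot tell how many particles such a machine is able to move.

Exact formulas for the current of a given device are known [7–9]. Adiabatic pumping is quantized when the cycle winds around transmission resonances [10,11], and long pumps reproduce the Chern number [12]. For slow driving and isolated resonances, each crossing of the Fermi level loads or unloads one particle [13]. Away from the adiabatic limit, one parameter suffices to pump [14,15]. These results evaluate particular devices or regimes. The general bounds known to us involve the dissipated power [16,17], or grow in proportion to the period [18]. Closest to our argument is the work of Keeling, Shytov and Levitov [19]. They found that a level swept linearly in time has a rank-one scattering amplitude across the Fermi energy, while a general protocol can create arbitrarily many particle-hole pairs.

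Motivated by this, we maximize the exact efficiency over all profiles with a given number of modulated sites. The main observation is that a harmonic drive on $M$ sites connects the states below the Fermi energy to those above it through only $M$ bonds of the sideband lattice. This gives a ceiling that is independent of the frequency. We then construct pumps that approach it, and show that the adiabatic ceiling is lower by exactly one particle.

Section II introduces the model and its exact Green's function description. Section III presents the results, and Sec. IV the conclusions. The longer derivations are in Appendices A–F.

## II. Hamiltonian model and Green's functions theory

The Hamiltonian of Ref. [6] describes spinless fermions on a chain,

$$
H(t)=-J\sum_n (c^\dagger_{n+1}c_n+\mathrm{h.c.})+\sum_{n\in\mathcal A}V_n(t)\,c_n^\dagger c_n,\qquad V_n(t)=V_n^0+V_n\cos(\omega t+\varphi_n), \tag{1}
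$$

where $\mathcal A=\{1,\dots,N\}$ and $V_n\ge0$. We set $\hbar=k_B=J=1$ and take the lattice constant as the unit of length. The potential is *peristaltic* if $\varphi_n=Kn$. We denote by $M\geq1$ the number of sites with $V_n\neq0$. The phenomenological broadening added in the numerics of Ref. [6] is not part of Eq. (1) and is not included here.

The two half-chains outside $\mathcal A$ are the leads $L$ and $R$. They have the same Fermi function $f$, with temperature $T$ and chemical potential $\mu\in(-2,2)$. We write $\Delta f=f(-2)-f(2)$, which equals $1$ at $T=0$. At energy $E=-2\cos k$, $0<k<\pi$, a lead has self-energy $\Sigma=-e^{ik}$ and width $\gamma=2\sin k$. Outside the band, $\Sigma$ is real and $\gamma=0$.

A scattering state has the form $\psi(t)=\sum_m\psi_me^{-iE_mt}$ on $\mathcal A$, with $E_m=E+m\omega$. We picture the sidebands as the *rows* of a ladder [20]. They obey

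$$
\big[E_m-H_{\mathcal A}-\Sigma(E_m)(|1\rangle\langle1|+|N\rangle\langle N|)\big]\psi_m-W\psi_{m-1}-W^\dagger\psi_{m+1}
=\sqrt{\gamma_m}\,\big(a_{Lm}|1\rangle+a_{Rm}|N\rangle\big). \tag{2}
$$

Here $H_{\mathcal A}$ is the static Hamiltonian of $\mathcal A$, $\gamma_m=\gamma(E_m)$, and $W=\tfrac12\mathrm{diag}(V_ne^{-i\varphi_n})$ has rank $M$. The incoming amplitudes $a$ exist in the finitely many rows with $|E_m|<2$. The outgoing amplitudes are

$$
b_{Lm}=a_{Lm}-i\sqrt{\gamma_m}\,\psi_m(1),\qquad b_{Rm}=a_{Rm}-i\sqrt{\gamma_m}\,\psi_m(N).
$$

The operator $\mathcal L$ on the left of Eq. (2) is the inverse of the exact retarded Green's function. It has compact resolvent. Taking imaginary parts shows that $\mathcal L$ and $\mathcal L^\dagger$ have the same kernel, and that the kernel is orthogonal to every source. Hence Eq. (2) always has a square-summable solution, which we choose orthogonal to the kernel. This defines the scattering matrix through $b=S(E)a$.

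Multiplying Eq. (2) by $\psi_m^\dagger$ and taking the imaginary part gives the flux balance

$$
|a_m|^2-|b_m|^2=\Phi_m-\Phi_{m-1},\qquad \Phi_m=2\,\mathrm{Im}\langle\psi_{m+1},W\psi_m\rangle , \tag{3}
$$

where $|a_m|^2=|a_{Lm}|^2+|a_{Rm}|^2$, and likewise for $b$. Summing over all rows shows that $S$ is unitary.

We use three standard facts.

*Current.* Let $\Pi_{L}$ and $\Pi_R$ project on the two leads, and let $\hat f=\mathrm{diag}f(E_m)$. The exact Keldysh steady state delivers

$$
\mathcal N=\frac1\omega\int_0^\omega dE\;\mathrm{Tr}\,\Pi_R(S\hat fS^\dagger-\hat f)
$$

particles per cycle to the right lead [7–9]. Let $P$ project on the rows $m\le0$, and put $D(E)=SPS^\dagger-P$. Writing $f$ as an average of step functions gives

$$
\mathcal N=\int d\mu'\,[-f'(\mu')]\,\mathcal N_0(\mu'),\qquad
\mathcal N_0(\mu')=\frac1\omega\int_{\mu'-\omega}^{\mu'}dE\;\mathrm{Tr}\,\Pi_RD(E). \tag{4}
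$$

For $|\mu'|\ge2$ we have $P=0$ or $P=1$, so $\mathcal N_0(\mu')=0$.

*Pauli bound.* Let $\psi^c$ be the solutions belonging to any orthonormal basis of incoming vectors. Scattering states are orthonormal at every time, so Bessel's inequality gives

$$
\int_0^\omega\frac{dE}{2\pi}\sum_c|\psi^c(n,t)|^2\le1 . \tag{5}
$$

Thus a site holds at most one particle even when both leads are full. Any energy interval of length $\omega$ can be used in Eq. (5).

*Adiabatic limit.* As $\omega\to0$ at fixed potential, the efficiency is given by Brouwer's formula [3,7,21]. With $S_t(E)$ the $2\times2$ scattering matrix of the frozen potential,

$$
\mathcal N^{\rm ad}=\int_{-2}^2 dE\,[-f'(E)]\,\mathcal N_0^{\rm ad}(E),\qquad
\mathcal N_0^{\rm ad}=-\frac1{2\pi}\oint\mathrm{Im}\,(dS_t\,S_t^\dagger)_{RR}. \tag{6}
$$

## III. Analytical results

### A. The ceiling at arbitrary frequency

**Theorem 1.** *For every frequency, static potential, set of amplitudes and set of phases,*

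$$
|\mathcal N|\le M\,\Delta f, \tag{7}
$$

$$
|\mathcal N|\le\frac1{2T}\sum_nV_n\qquad(T>0). \tag{8}
$$

*At $T=0$ the long-time variance of the transferred number, per cycle, obeys*

$$
\mathrm{Var}\le\frac{M^2-\mathcal N^2}{2M}. \tag{9}
$$

*Proof.* Sum Eq. (3) over $m\le0$ and use $a=S^\dagger b$. This gives

$$
\langle b,Db\rangle=|Pa|^2-|Pb|^2=\Phi_0=2\,\mathrm{Im}\langle\psi_1,W\psi_0\rangle . \tag{10}
$$

The vector $\psi_0$ depends linearly on $b$, and $W\psi_0=0$ imposes at most $M$ linear conditions. The Hermitian form of $D$ therefore vanishes on a subspace of codimension at most $M$. Consequently $D$ has at most $M$ positive and at most $M$ negative eigenvalues.

As a difference of two projectors, $D$ has its eigenvalues in $[-1,1]$. Hence $|\mathrm{Tr}\,\Pi_RD|\le M$ and $|\mathcal N_0|\le M$, and Eq. (4) gives Eq. (7). Equations (8) and (9) are proved in Appendices A and B. ∎

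The proof uses only the flux balance and the Pauli bound. With $\Delta f$ replaced by $1$, the theorem therefore holds for any finite noninteracting conductor, in any dimension, with finitely many leads at common $\mu$ and $T$.

Higher harmonics are also covered. If site $n$ is driven with harmonics up to order $p_n$, the flux across the cut vanishes when $\psi_m(n)=0$ for $-p_n<m\le0$. Equations (7) and (9) then hold with $M$ replaced by $\sum_np_n$.

### B. Pumps that approach the ceiling

**Theorem 2.** *Let $K/2\pi$ be rational and $U>0$. Put $E_-=\max(\mu-U,-2)$ and $E_+=\min(\mu+U,2)$. For every $M$ and every $\varepsilon>0$ there are a frequency and a peristaltic potential, with wave number $K$ and $M$ sites modulated at amplitude $U$, such that*

$$
\mathcal N>M\,[f(E_-)-f(E_+)]-\varepsilon . \tag{11}
$$

The proof is in Appendices C and D. The modulated sites oscillate in phase and form a chamber between two static energy filters. The left filter transmits only low energies and the right filter only high ones. The chamber fills from the left at the bottom of its stroke and empties to the right at the top.

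This is a multilevel version of single-parameter pumping [15], with static filters in place of moving barriers. It is not adiabatic, even though its frequency is small, because the levels cross $\mu$ while cut off from both leads.

Let $\mathcal N_{\max}$ be the supremum of $|\mathcal N|$ over frequencies and peristaltic potentials with $M$ modulated sites and $V_n\le U$. Theorems 1 and 2 give

$$
\mathcal N_{\max}=M\quad(T=0,\ \text{any }U>0),\qquad
\mathcal N_{\max}=M\Delta f\quad(U\ge2+|\mu|,\ \text{any }T). \tag{12}
$$

If $[\mu-U,\mu+U]$ lies within the band, they give

$$
M\tanh\frac U{2T}\le\mathcal N_{\max}\le M\min\Big(1,\frac U{2T}\Big). \tag{13}
$$

The two sides agree asymptotically both for $U\gg T$ and for $U\ll T$, so the constant in Eq. (8) is optimal. Their ratio never exceeds $\coth1\approx1.31$.

### C. The adiabatic ceiling

**Theorem 3.** *For every static potential, set of amplitudes and set of phases,*

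$$
|\mathcal N^{\rm ad}|\le(M-1)\,\Delta f . \tag{14}
$$

*If $K/2\pi$ is rational and $\sin K\ne0$, the right side is the supremum over peristaltic potentials with $M$ modulated sites. At $T=0$ the supremum equals $M-1$ for every $K$ with $\sin K\neq0$, rational or not, and under any positive upper limit on the amplitudes.*

*Proof.* Fix $E$ in the band. Let $H_{\mathcal A}(t)$ include the frozen modulation, and define

$$
\Delta(t)=\det\big[E-H_{\mathcal A}(t)-\Sigma|1\rangle\langle1|-\Sigma|N\rangle\langle N|\big].
$$

Let $F(t)$ be the same determinant with $\Sigma$ replaced by $\Sigma^*$ on site $N$.

For real potentials $\Delta\neq0$. Indeed, a null vector would vanish on site $1$, and then everywhere by the Schrödinger recursion. Shrinking the amplitudes to zero therefore shows that $\Delta(t)$ has winding number zero.

Cramer's rule gives $(S_t)_{RR}=F/\Delta$ and $(S_t)_{RL}=\pm i\gamma/\Delta$, so $|\Delta|^2=\gamma^2+|F|^2$. Equation (6) and Stokes' theorem then yield

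$$
\mathcal N_0^{\rm ad}=-\frac1{2\pi}\oint\frac{\mathrm{Im}(F^*dF)}{\gamma^2+|F|^2}
=-\int_{\mathbb C}\frac{\gamma^2\,d^2\zeta}{\pi(\gamma^2+|\zeta|^2)^2}\;\mathrm{wind}(F-\zeta). \tag{15}
$$

The weight is a probability density. This is an exact form of the winding picture of Refs. [11,22].

The determinant $F$ is affine in each on-site potential. With $z=e^{i\omega t}$ it follows that

$$
F-\zeta=c\prod_{V_n\ne0}\cos(\omega t+\varphi_n)+\sum_{|j|<M}c_jz^j .
$$

If $c=0$, the winding number is at most $M-1$ in modulus. If $c\ne0$, then $z^M(F-\zeta)$ is a polynomial of degree $2M$ whose first and last coefficients have equal modulus. The product of its roots therefore has modulus one.

For almost every $\zeta$, no root lies on the unit circle. At least one root is then inside the circle and at least one is outside. The winding number equals the number of roots inside minus $M$, so again $|\mathrm{wind}(F-\zeta)|\le M-1$. This proves Eq. (14). The pumps that approach the bound are constructed in Appendices E and F. ∎

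In these pumps one modulated site acts as a valve, and the other $M-1$ form the chamber. Nonadiabatic operation gains one particle because the filters make the valve unnecessary.

### D. Comparison with the second-order theory

Reference [6] reports $\mathcal N\approx7.5$ for a barrier of width $32$, which has $M=31$. The peak amplitude there is $U=0.14$, the temperature is $T\approx0.038$, and $K=0.8$. For the same $M$, $U$, $T$ and $\mu$, and with $K=\pi/4$, Eq. (13) gives

$$
29.4<\mathcal N_{\max}\le31 .
$$

The devices that approach the lower value are longer and slower than the one of Ref. [6], so this compares particles per cycle and not currents.

Theorem 3 also shows that a small amplitude does not by itself justify the second-order expansion. For $M\ge2$, Appendix F gives pumps with $\mathcal N^{\rm ad}\approx M-1$ in which every nonzero $V_n$ is arbitrarily small compared with both $J$ and $V_n^0$. A quadratic law would predict $4(M-1)$ on doubling the amplitudes, which Eq. (14) forbids.

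## IV. Conclusions

We have determined the maximal efficiency of the peristaltic pump to all orders in the modulation. At zero temperature it is $M$ when the frequency is free and $M-1$ in the adiabatic limit, however weak the modulation. At positive temperature and unrestricted amplitude, both values are multiplied by $\Delta f$. The upper bounds hold for any static potential, including disordered ones. They depend only on the number of modulated sites and the ratio of amplitude to temperature, both of which are known in an experiment.

Two questions remain open. For $U$ comparable to $T$ we have fixed the maximum only within the factor $1.31$ of Eq. (13). Also, our optimal profiles contain unmodulated sites between the modulated ones. If every site of a block must be modulated with linear phase, the bounds still hold, but we have not shown that they are approached.

## Appendix A: The thermal bound

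Equation (4) can be written as $\mathcal N=\int dE\,\rho(E)\,\mathrm{Tr}\,\Pi_RD(E)$, with $\rho(E)=[f(E)-f(E+\omega)]/\omega$.

Let $\psi^c$ be the solution with a single outgoing wave of unit amplitude in channel $c$. Put $\sigma_c=+1$ for channels in $R$ and $\sigma_c=-1$ for channels in $L$. Using $\mathrm{Tr}\,D=0$, and Eq. (10) for each cut of the ladder,

$$
\mathcal N=\frac12\int_0^\omega dE\sum_c\sigma_c\sum_m\rho(E_m)\,\Phi_m^c . \tag{A1}
$$

The Fermi function satisfies $-f'(E)=\int ds\,\lambda(s)e^{i(E-\mu)s}$, where

$$
\lambda(s)=\frac{Ts}{2\sinh\pi Ts}\ge0,\qquad\int ds\,\lambda(s)=\frac1{4T}.
$$

Averaging over an energy interval of length $\omega$ gives

$$
\rho(E)=\int ds\,\lambda(s)\,\frac{\sin(\omega s/2)}{\omega s/2}\,e^{i(E+\omega/2-\mu)s}. \tag{A2}
$$

Let $\langle\cdot\rangle_t$ denote the average over a period. Inserting the sideband expansion, one checks that

$$
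\sum_me^{i(E_m+\omega/2)s}\,\Phi_m^c=\frac1\omega\sum_n\Big\langle\dot V_n(t)\,\psi^{c}(n,t+s/2)^*\,\psi^c(n,t-s/2)\Big\rangle_t . \tag{A3}
$$

By the Cauchy–Schwarz inequality and Eq. (5),

$$
\int_0^\omega dE\sum_c|\psi^c(n,t+s/2)|\,|\psi^c(n,t-s/2)|\le2\pi .
$$

Finally, $\langle|\dot V_n|\rangle_t/\omega=2V_n/\pi$. Combining these with Eqs. (A1)–(A3),

$$
|\mathcal N|\le\frac12\cdot\frac1{4T}\cdot2\pi\cdot\frac2\pi\sum_nV_n=\frac1{2T}\sum_nV_n .
$$

## Appendix B: The noise bound

At $T=0$ the incoming occupations do not fluctuate. The scattering formula for the zero-frequency noise [9,23] then reads

$$
\mathrm{Var}=\frac1\omega\int_{\mu-\omega}^\mu dE\;\mathrm{Tr}\,C(1-C),\qquad C=\Pi_RSPS^\dagger\Pi_R=\Pi_RP+\Pi_RD\Pi_R .
$$

Let $r$ be the rank of the projector $\Pi_RP$, and put $\nu=\mathrm{Tr}\,\Pi_RD$. The matrix $\Pi_RD\Pi_R$ has at most $M$ eigenvalues of each sign, and $0\le C\le1$. By Weyl's inequalities, at least $r-M$ eigenvalues of $C$ equal $1$, and at most $r+M$ are nonzero.

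Adding zeros and ones if needed, we obtain $2M$ numbers $p_i\in[0,1]$ with $\sum_ip_i=M+\nu$ and

$$
\mathrm{Tr}\,C(1-C)=\sum_ip_i(1-p_i)\le\frac{M^2-\nu^2}{2M}.
$$

The energy average of $\nu$ is $\mathcal N$, so that of $\nu^2$ is at least $\mathcal N^2$. This proves Eq. (9).

## Appendix C: The pump with energy filters

**The device.** Choose energies $E_-<E_1<E_a<E_b<E_2<E_+$, with $E_a<\mu<E_b$. Choose an integer $q\ge3$ with $qK\in2\pi\mathbb Z$. From left to right, $\mathcal A$ contains:

- a filter of $\ell$ sites at potential $E_a-2$;
- $M$ cells of three sites with static potentials $(B,\ \mu+2/B,\ B)$, consecutive cells being separated by $q-3$ sites at potential $5$;
- a filter of $\ell$ sites at potential $E_b+2$.

The middle site of each cell is modulated at amplitude $U$. These sites have equal phases, which we set to zero by a shift of time. We take $B=(\kappa\omega)^{-1/2}$ and let first $\omega\to0$, then $\ell\to\infty$, then $\kappa\to\infty$.

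**The filters.** For $|E|<2$, a lead seen through $\ell$ sites at potential $u$ has self-energy $\Sigma_\ell=-d_{\ell-1}/d_\ell$, where

$$
d_{\ell+1}=(u-E)d_\ell-d_{\ell-1},\qquad d_0=1,\quad d_{-1}=e^{ik}.
$$

The recursion conserves $\mathrm{Im}(d_{\ell-1}d_\ell^*)=\sin k$. Hence $\Gamma_\ell=-2\,\mathrm{Im}\,\Sigma_\ell=2\sin k/|d_\ell|^2$. There are two regimes.

*Stop band.* If $|u-E|\ge2+\eta$ with $\eta>0$, induction gives $|d_{\ell+1}|\ge(1+\eta)|d_\ell|$. Therefore

$$
|\Sigma_\ell|\le1,\qquad\Gamma_\ell\le2(1+\eta)^{-2\ell}. \tag{C1}
$$

*Pass band.* On a compact set where $|u-E|<2$ and $|E|<2$, the sequence $d_\ell$ is bounded. The conserved quantity gives $|d_\ell|\ge\sin k/|d_{\ell-1}|$. So $\Sigma_\ell$ is bounded and $\Gamma_\ell$ is bounded away from zero, uniformly in $\ell$.

Within the band, the left filter passes $E<E_a$ and stops $E>E_a$. The right filter passes $E>E_b$ and stops $E<E_b$.

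**Leakage.** Put $X=(1-P)SP$ and $Y=PS(1-P)$, and let $\|\cdot\|_2$ be the Hilbert–Schmidt norm. Unitarity gives

$$
\mathrm{Tr}\,\Pi_RD=\|\Pi_RX\|_2^2-\|\Pi_RY\|_2^2=\|\Pi_LY\|_2^2-\|\Pi_LX\|_2^2 . \tag{C2}
$$

Label the modulated sites by $j=1,\dots,M$. In a row with no incoming wave, current conservation through the right barrier and filter gives

$$
|b_{Rm}|^2=\frac{\Gamma_\ell(E_m)}{|E_m-B-\Sigma_\ell(E_m)|^2}\,|\psi_m(M)|^2 .
$$

Let $\mu'<E_b$ and $\eta=E_b-\mu'$. Equation (C1) and the time average of Eq. (5) imply

$$
\frac1\omega\int_{\mu'-\omega}^{\mu'}dE\,\|\Pi_RY\|_2^2\le\frac{4\pi(1+\eta)^{-2\ell}}{\omega(B-3)^2}\;\xrightarrow[\omega\to0]{}\;4\pi\kappa(1+\eta)^{-2\ell}.
$$

This vanishes as $\ell\to\infty$. In the same way, the average of $\|\Pi_LX\|_2^2$ vanishes in the limit when $\mu'>E_a$.

Every $\mu'$ satisfies at least one of these two conditions. By Eq. (C2), the iterated lower limit of $\mathcal N_0(\mu')$ is therefore nonnegative for all $\mu'$. For $E_a<\mu'<E_b$ both conditions hold, and

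$$
\mathrm{Tr}\,\Pi_RD=\|X\|_2^2-\|\Pi_LX\|_2^2-\|\Pi_RY\|_2^2 .
$$

Appendix D shows that $\|X\|_2^2\to M$ in this range, so $\mathcal N_0(\mu')\to M$.

Since $|\mathcal N_0|\le M$, Fatou's lemma applies to Eq. (4) for each of the three limits. The iterated lower limit of $\mathcal N$ is thus at least $M[f(E_a)-f(E_b)]$. Taking $E_a$ and $E_b$ close to $E_-$ and $E_+$ proves Theorem 2.

## Appendix D: Transmission along the sideband ladder

Fix $\mu'\in(E_a,E_b)$ and let $E\in(\mu'-\omega,\mu')$. We exclude the countably many $E$ for which some $E_m$ is a band edge or a discrete eigenvalue of an unmodulated segment.

**Reduced equation.** Eliminate the unmodulated sites, so that now $\psi_m\in\mathbb C^M$. In rows with no incoming wave,

$$
h(E_m)\psi_m=w(\psi_{m+1}+\psi_{m-1}),\qquad w=U/2. \tag{D1}
$$

An outer barrier with its filter contributes the self-energy

$$
(E-B-\Sigma_\ell)^{-1}=-B^{-1}+(\Sigma_\ell-E)B^{-2}+O(B^{-3}).
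$$

The segment between two modulated sites contributes the $2\times2$ matrix

$$
(E-B-\sigma)^{-1}=-B^{-1}+(\sigma-E)B^{-2}+O(B^{-3}).
$$

Here $\sigma(E)$ is real symmetric and describes the coupling of the segment's two barrier sites. Its off-diagonal element is $-1$ if $q=3$. Otherwise it is the end-to-end Green's function of the sites at potential $5$, which is finite and nonzero throughout the band.

The terms of order $1/B$ cancel the offset $2/B$. At fixed $\ell$ and $\kappa$ we therefore have, uniformly on $[E_1,E_2]$,

$$
h=E-\mu+\kappa\omega\,\tilde h+O(\omega^{3/2}),\qquad
\tilde h=A(E)-\Sigma_\ell^L|1\rangle\langle1|-\Sigma_\ell^R|M\rangle\langle M| . \tag{D2}
$$

The matrix $A(E)$ is smooth, real, symmetric, tridiagonal and independent of $\ell$. Its off-diagonal elements do not vanish.

**Running waves.** Define $\vartheta(E)\in(0,\pi)$ by $E-\mu=U\cos\vartheta$, and put $v=U\sin\vartheta$. Introduce $\xi_m=(\alpha_m,\beta_m)$ through

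$$
\binom{\psi_m}{\psi_{m+1}}=G(E_m)\,\xi_m,\qquad G=\frac1{\sqrt v}\begin{pmatrix}1&1\\e^{-i\vartheta}&e^{i\vartheta}\end{pmatrix}.
$$

Then $\Phi_m=|\alpha_m|^2-|\beta_m|^2$. With $\Lambda=\mathrm{diag}(e^{-i\vartheta},e^{i\vartheta})$, Eqs. (D1) and (D2) become

$$
\xi_m=\Big[1+\frac{i\kappa\omega\tilde h}v\begin{pmatrix}1&1\\-1&-1\end{pmatrix}\Big]\Lambda\big[1-\omega G^{-1}G'\big]\xi_{m-1}+O(\omega^{3/2})|\xi_{m-1}|,
$$

with coefficients evaluated at $E_m$. Write the matrix as $\Lambda(1+\omega R)$ to first order in $\omega$.

The determinant of $G$ is constant and its columns are complex conjugates. So the diagonal entries of $G^{-1}G'$ are opposite and purely imaginary. The diagonal blocks of $R$ are therefore $\pm i(\kappa\tilde h/v+\chi)$, with $\chi(E)$ a real scalar.

The off-diagonal part $R_{\rm off}$ is removed by the substitution $\xi_m\to[1+\omega Z(E_m)]\xi_m$, where $\Lambda^{-1}Z\Lambda-Z=R_{\rm off}$. This equation has a smooth solution because $e^{2i\vartheta}\ne1$. What remains is, up to scalar phases, the Euler scheme for

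$$
\frac{d\,\mathcal U_\pm}{dE}=\pm\frac{i\kappa\tilde h}v\,\mathcal U_\pm,\qquad\mathcal U_\pm(\mu')=1, \tag{D3}
$$

with an error $O(\omega^{3/2})$ per step.

Let $m_*=O(1/\omega)$ be the last row with $E_m\le E_2$. With $\mathcal U_\pm$ evaluated at $E_2$, and for some real $\tau$,

$$
\xi_{m_*}=\big(e^{i\tau}\mathcal U_+\alpha_0,\ e^{-i\tau}\mathcal U_-\beta_0\big)+O(\omega^{1/2})|\xi_0| . \tag{D4}
$$

Since $\mathrm{Im}\,\tilde h\ge0$, the evolution $\mathcal U_+$ is contracting and $\mathcal U_-$ is expanding.

**Absorption.** We claim that $\|\mathcal U_+\|\le\delta(\kappa)$, where $\delta(\kappa)\to0$ as $\kappa\to\infty$ independently of $\ell$.

On $I=[(E_b+E_2)/2,\,E_2]$ the right filter passes and the left one stops. Hence $\mathsf h=\tilde h/v$ has the following properties on $I$, uniformly in $\ell$:

- it is bounded;
- its off-diagonal elements are real, of fixed sign and bounded away from zero;
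- $\mathrm{Im}\,\mathsf h\ge c\,|M\rangle\langle M|$ for some $c>0$.

In the variable $s=\kappa E$, Eq. (D3) reads $\dot\phi=i\mathsf h\phi$. We show that its propagator over any unit interval in $\kappa I$ has norm at most some $\theta<1$, independent of $\ell$, $\kappa$ and the interval.

Suppose not. After translating the intervals to $[0,1]$, there is a sequence of solutions with $|\phi(0)|=1$ and $|\phi(1)|\to1$. Since $d|\phi|^2/ds\le-2c|\phi_M|^2$, we have $\int_0^1|\phi_M|^2ds\to0$. The solutions are uniformly Lipschitz, so a subsequence converges uniformly to a continuous function with $\phi_M\equiv0$.

Integrating the $M$-th equation over any subinterval gives $\int\mathsf h_{M,M-1}\phi_{M-1}\,ds\to0$. The coefficient has fixed sign and is bounded away from zero, so $\phi_{M-1}\equiv0$ in the limit. Repeating this step down to the first component gives $\phi\equiv0$, contradicting $|\phi(0)|=1$. The claim follows, with $\delta=\theta^{\lfloor\kappa|I|\rfloor}$.

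**Matching.** Consider any square-summable solution in the rows $m\ge1$ with no incoming waves there and arbitrary $\psi_0$. Equation (3) gives $\Phi_{m_*}\ge0$, that is, $|\beta_{m_*}|\le|\alpha_{m_*}|$. By Eq. (D4),

$$
|\beta_0|\le|\mathcal U_-\beta_0|\le\delta|\alpha_0|+O(\omega^{1/2})|\xi_0| .
$$

Thus $|\beta_0|\le2\delta|\alpha_0|$ for small $\omega$. We take $\kappa$ large enough that $\delta<1/4$.

If $\psi_0=0$, then $\alpha_0=-\beta_0$, so both vanish, and the whole solution vanishes by Eq. (D1). The restriction of $\mathcal L$ to $m\ge1$ is therefore invertible. Let $g_>$ be the block of its inverse on the modulated sites of row $1$, so that $\psi_1=wg_>\psi_0$.

Define $g_<$ in the same way for the rows $m\le0$. The argument above applies to them with the row order reversed, the interval $[E_1,(E_1+E_a)/2]$ in place of $I$, and site $1$ in place of site $M$. The bounds on the reflected waves give

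$$
wg_\gtrless=e^{-i\vartheta(\mu')}+O(\delta)+O(\omega). \tag{D5}
$$

**Transmission.** The last step is the usual two-terminal Green's function formula [24], applied along the ladder. Put $A_\gtrless=i(g_\gtrless-g_\gtrless^\dagger)$.

For waves incident only in the rows $m\le0$, we have $\psi_1=wg_>\psi_0$ and $\psi_0=\Omega a+wg_<\psi_1$. Here $\Omega a$ is the response of the isolated lower half-ladder, and the resolvent identity gives $\Omega\Omega^\dagger=A_<$. Also $|Xa|^2=\Phi_0=w^2\langle\psi_0,A_>\psi_0\rangle$. Therefore

$$
\|X\|_2^2=w^2\,\mathrm{Tr}\big[A_>\Theta A_<\Theta^\dagger\big],\qquad\Theta=(1-w^2g_<g_>)^{-1}.
$$

By Eq. (D5), this equals $4M\sin^2\vartheta/|1-e^{-2i\vartheta}|^2=M$, up to $O(\delta)+O(\omega)$. The estimate is uniform in $E\in(\mu'-\omega,\mu')$, as required.

## Appendix E: The adiabatic pump with one valve

The case $M=1$ is trivial, so let $M\ge2$. Let $qK\in2\pi\mathbb Z$ and $\sin K\ne0$. With $\theta=\omega t+2K$, we assign the potentials as follows:

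- the valve, on site $1$, has potential $x=U_v[\cos(\theta-K)-\sin K]$;
- the $M-1$ chamber sites $2,\,2+q,\dots,2+(M-2)q$ have potential $y=U_c\cos\theta$;
- the next site is the last site $N$ and has static potential $B$;
- all remaining sites have static potential $5$.

This potential is peristaltic. The chamber potential passes through zero downward at $x=0$, and upward at $x=x_*=-2U_v\sin K$. We let first $U_c\to\infty$, then $U_v\to\infty$, then $B\to\infty$.

Fix $E$ in the band and $\zeta\in\mathbb C$. The determinant $F(x,y)$ is a polynomial of degree $M-1$ in $y$. Its leading coefficient is, up to sign, $(E-x-\Sigma)(E-B-\Sigma^*)$ times the determinants of the segments at potential $5$. This never vanishes for real $x$ and $B$.

**Loading.** As $B\to\infty$, the polynomial $-(F(0,y)-\zeta)/B$ tends to the determinant with site $N$ removed, which has the same degree. At a root of the limit there is a null vector $\psi$, and $\psi(1)\ne0$ by the recursion. Taking the imaginary part of its expectation value gives

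$$
\mathrm{Im}\,y\sum_{n\in\text{chamber}}|\psi(n)|^2=\sin k\,|\psi(1)|^2>0 .
$$

For large $B$, all roots of $F(0,y)-\zeta$ therefore lie in the upper half-plane.

**Unloading.** At fixed $B$ and as $|x_*|\to\infty$, the polynomial $-(F(x_*,y)-\zeta)/x_*$ tends to the determinant with site $1$ removed. The right side of the last identity is now $-\sin k\,|\psi(N)|^2<0$. For large $U_v$, all roots of $F(x_*,y)-\zeta$ lie in the lower half-plane.

**Winding.** Fix such $B$ and $U_v$. For some $y_0$, the function $F-\zeta$ has no zero with $|y|\ge y_0$ and $x$ in the range of the valve.

As $U_c\to\infty$, the two arcs of the cycle with $|y|\le y_0$ converge uniformly to segments of the lines $x=0$ and $x=x_*$, where there are no zeros either. The cycle can therefore be deformed, without crossing a zero, into an arbitrarily tall rectangle that descends along $x=0$ and ascends along $x=x_*$.

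As the height grows, the phase changes along the two horizontal sides cancel, since both are given by the leading coefficient. Along each vertical side, each of the $M-1$ roots contributes $-\pi$. Hence $\mathrm{wind}(F-\zeta)=-(M-1)$.

The winding number is bounded by $M-1$ in modulus, so Fatou's lemma applies to Eqs. (6) and (15). It gives $\mathcal N^{\rm ad}\to(M-1)\Delta f$ in the iterated limit.

## Appendix F: Weak modulation and arbitrary wave number

At $T=0$ only $E=\mu$ matters. Define

$$
\mathsf A(x)=\begin{pmatrix}x&-1\\1&0\end{pmatrix},\qquad\mathsf n(u)=\begin{pmatrix}1&u\\0&1\end{pmatrix}.
$$

Expanding the tridiagonal determinant gives $F=(-1)^N(1,\Sigma^*)\,\mathsf T\,(1,-\Sigma)^{\mathrm T}$, where $\mathsf T=\mathsf A(V_N(t)-\mu)\cdots\mathsf A(V_1(t)-\mu)$. By Eq. (15), the efficiency depends only on $\mathsf T(t)$.

Since $\mathsf A(x+u)=\mathsf n(u)\mathsf A(x)$, we can write

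$$
\mathsf T=g_M\,\mathsf n(u_M(t))\,g_{M-1}\cdots g_1\,\mathsf n(u_1(t))\,g_0 ,
$$

where $u_j(t)$ are the modulations and the $g_j\in SL(2,\mathbb R)$ are constant. We also have $\mathsf n(u)=\mathsf d\,\mathsf n(u/\lambda^2)\,\mathsf d^{-1}$ with $\mathsf d=\mathrm{diag}(\lambda,1/\lambda)$. Absorbing $\mathsf d$ into the $g_j$ reduces all amplitudes by the arbitrary factor $\lambda^2$. Any chosen static potentials on the modulated sites can be absorbed in the same way.

It remains to realize the new $g_j$. Direct multiplication gives

$$
\mathsf A(x_3)\mathsf A(x_2)\mathsf A(x_1)=\begin{pmatrix}x_1x_2x_3-x_1-x_3&1-x_2x_3\\x_1x_2-1&-x_2\end{pmatrix}.
$$

So three static sites realize every $g\in SL(2,\mathbb R)$ with $g_{22}\ne0$. For any $g$, the matrix $\mathsf A(x_4)^{-1}g$ has this property for a suitable $x_4$. Every $g$ is therefore the transfer matrix of a static segment of any prescribed length of at least four.

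The modulated sites may thus be placed at any positions at least five sites apart, with amplitudes as small as we wish. For rational $K/2\pi$ we choose positions that reproduce the phases of Appendix E. For irrational $K/2\pi$ we start from the pump of Appendix E with wave number $2\pi/3$, and choose positions at which $Kn$ approximates its phases modulo $2\pi$. The $g_j$ do not depend on these positions, and Eq. (15) is continuous in the phases. This completes the proof of Theorem 3.
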